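\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}
\newtheorem{claim}[equation]{Claim}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
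\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Rational singularities of residual intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a generic residual intersection has rational singularities. Let $I$ be any nonzero ideal on a nonsingular affine variety $\Spec R$ of characteristic zero. Its generic $s$-residual intersection has rational singularities if and only if the multiplier ideals of $I$ satisfy $\pd R/\sI(I^j)\leq j$ for $1\leq j\leq s$. We also settle the conjecture of Ishii and Niu on Mather-Jacobian singularities: they pass to general residual intersections of local complete intersections, but not to those of arbitrary varieties.
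\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a closed subscheme of codimension $c$ in a nonsingular affine variety $A=\Spec R$, and let $I$ be its ideal. Intersect $s\geq c$ hypersurfaces containing $X$ and remove $X$. If what remains has codimension $s$, it is called an $s$-residual intersection of $X$. The case $s=c$ is linkage. The modern theory begins with Artin and Nagata \cite{AN}, and much of it is concerned with sufficient conditions for a residual intersection to be Cohen-Macaulay (cf.\ \cite{Hun83}, \cite{HU}, \cite{Ulr}, \cite{CNT}). These are conditions on the depths of the powers or of the Koszul homology of $I$, often combined with bounds on its local numbers of generators.

The best singularities are to be expected when the hypersurfaces are generic. Following Huneke and Ulrich \cite{HU}, one takes $s$ linear combinations $\alpha_1,\dots,\alpha_s$ of generators of $I$, with new variables as coefficients. The generic $s$-residual intersection $Y_s$ is then defined by the ideal $((\alpha_1,\dots,\alpha_s):I)$. The basic problem is to read the singularities of $Y_s$ from those of $X$.

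Chardin and Ulrich \cite{CU} proved that $Y_s$ has rational singularities if $X$ is a local complete intersection with rational singularities. There are related results on $F$-regularity for graded complete intersections \cite{PT} and for generic Pfaffians of codimension three \cite{BPW}. For $s=c$ and reduced equidimensional $X$, Niu \cite{Niu14} gave a criterion for rational singularities by computing the Grauert-Riemenschneider sheaf of the link. Ishii and Niu \cite{IN} computed this sheaf for general residual intersections. For $s>c$, however, the Cohen-Macaulay property is no longer inherited from $X$, and as far as we know no necessary and sufficient condition on $X$ has been available.

Our main result is such a condition. It makes no assumption on $X$, which may be nonreduced and may have components of different dimensions. We write $\sI(I^j)$ for the multiplier ideal and $\pd$ for projective dimension.

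\begin{theorem}\label{thm:A}
Let $s\geq 1$. The generic $s$-residual intersection $Y_s$ of $X$ has rational singularities if and only if
$$\pd_R R/\sI(I^j)\leq j\qquad\text{for all } 1\leq j\leq s.$$
In this case $I_{\mf p}$ is generated by at most $\hgt\mf p$ elements for every prime $\mf p\supseteq I$ of height at most $s+1$, and every geometric $s$-residual intersection of $X$ is Cohen-Macaulay.
\end{theorem}

This is proved in Section 3 (Theorem \ref{thm:main} and Corollary \ref{cor:AN}). The bound on numbers of generators is the condition $G_{s+2}$ of Artin and Nagata. It is usually a hypothesis, and here it is a conclusion. When all $s$ are considered together, the criterion takes a classical form (Theorem \ref{thm:all}).

\begin{theorem}\label{thm:B}
The schemes $Y_s$ have rational singularities for all $s\geq1$ if and only if $I$ is locally generated by a $d$-sequence and the blowup $\Bl_XA$ has rational singularities.
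\end{theorem}

For an ideal in the linkage class of a complete intersection (a licci ideal), the answer depends only on the log canonical threshold (Theorem \ref{thm:scm}). A local complete intersection with rational singularities has $\lct(A,X)=c$. So in a nonsingular ambient space the next theorem enlarges the class in the theorem of Chardin and Ulrich and makes the hypothesis on the singularities optimal.

\begin{theorem}\label{thm:C}
Let $X$ have pure codimension $c$ and be locally licci or, more generally, strongly Cohen-Macaulay. For any $s\geq c$, the scheme $Y_s$ has rational singularities if and only if $\lct(A,X)>c-1$.
\end{theorem}

The proofs use the resolution of singularities constructed for links in \cite{Niu14} and \cite{Niu18}; see also \cite{IN}. Over a log resolution of $I$, the equations $\alpha_i$ cut out a vector bundle. We study its cohomology by the Koszul complex method of Kempf, Lascoux and Weyman \cite[Chapter 5]{Wey}, and duality expresses the obstructions through multiplier ideals. One of the two approaches in \cite[Section 3]{CU} also goes through the blowup of $X$ and is not confined to complete intersections. The ``if'' part of Theorem \ref{thm:B} is close to that work, and our emphasis there is on the converse.

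Finally, we consider Mather-Jacobian (MJ) singularities. Niu \cite{Niu18} proved that they pass to generic links. Ishii and Niu conjectured that they also pass to general residual intersections, in which the coefficients of the $\alpha_i$ are general scalars \cite[Conjecture 3.9]{IN}. We prove this for local complete intersections in a stronger form, and we show that it fails without that hypothesis (Theorem \ref{thm:lci}, Corollary \ref{cor:genMJ} and Example \ref{ex:counter}).

\begin{theorem}\label{thm:D}
Let $X$ be a local complete intersection of pure codimension $c$ and let $s\geq c$. Then $Y_s$ is MJ-log canonical if and only if $\lct(A,X)\geq c-1$, and it is MJ-canonical if and only if $\lct(A,X)>c-1$. If $X$ is MJ-log canonical, then its general $s$-residual intersections are MJ-canonical.

On the other hand, there is a Cohen-Macaulay MJ-canonical variety of codimension two in $\nA^{17}$ whose general $3$-residual intersection is not MJ-log canonical.
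\end{theorem}

\section{Multiplier ideals and Mather-Jacobian singularities}

\noindent The ground field $k$ is algebraically closed of characteristic zero, and varieties are integral. Unless stated otherwise, $A=\Spec R$ is a nonsingular affine variety of dimension $n$, and $X$ is defined by a nonzero proper ideal $I$. A scheme $Y$ has \emph{rational singularities} if it is normal and $R^i\pi_*\sO_{\tY}=0$ for $i>0$, where $\pi:\tY\to Y$ is any resolution. By Kempf's criterion, a variety $Y$ has rational singularities if and only if it is Cohen-Macaulay and the trace map $\pi_*\omega_{\tY}\to\omega_Y$ is an isomorphism \cite[Section 5.1]{KM}.

Fix a projective log resolution $\mu:\tA\to A$ of $I$ which is an isomorphism over $A\setminus X$. Write
$$I\cdot\sO_{\tA}=\sO_{\tA}(-G),\qquad L=\sO_{\tA}(-G),\qquad K=K_{\tA/A}.$$
Every element of $I$ gives a section of $L$, and these sections generate $L$.

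\begin{definition}
For an integer $j\geq0$, the \emph{multiplier ideal} of $I^j$ is
$$\sI(I^j)=H^0(\tA,\sO_{\tA}(K-jG))\subseteq R.$$
We say that $I$ satisfies $(P_s)$ if $\pd_R R/\sI(I^j)\leq j$ for $1\leq j\leq s$. The zero module has projective dimension $-\infty$.

For a prime divisor $F$ on a nonsingular birational model $A''\to A$, the \emph{log discrepancy} is
$$a(F;A,I^\lambda)=1+\ord_FK_{A''/A}-\lambda\ord_FI.$$
We write $a(F;A)$ when $\lambda=0$. The pair $(A,I^\lambda)$ is \emph{log canonical} if all these numbers are nonnegative, and $\lct(A,X)$ is the largest such $\lambda$.
\end{definition}

For an integer $j\geq 0$, the conditions $\lct(A,X)>j$, $K-jG\geq0$ and $\sI(I^j)=R$ are equivalent. The next proposition turns $(P_s)$ into a vanishing statement.

\begin{proposition}\label{p:dual}
For $i\geq1$ and $j\geq0$ one has
$$H^i(\tA,L^{-j})\cong\Ext^{i+1}_R(R/\sI(I^j),R).$$
Consequently, $(P_s)$ holds if and only if
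\begin{equation}\label{eq:van}
H^i(\tA,L^{-j})=0\qquad\text{whenever } 1\leq j\leq s \text{ and } i\geq j.
\end{equation}
\end{proposition}

\begin{proof}
By local vanishing \cite[Theorem 9.4.1]{Laz}, the sheaf $\sO_{\tA}(K-jG)$ has no higher cohomology. Grothendieck duality for $\mu$ therefore gives
$$\mathbf R\Gamma(\tA,L^{-j})=\mathbf R\Hom_{\tA}(\sO_{\tA}(K-jG),\sO_{\tA}(K))\cong \mathbf R\Hom_R(\sI(I^j),R).$$
For $i\geq1$, the $i$-th cohomology of the right hand side is $\Ext^{i+1}_R(R/\sI(I^j),R)$. Since $R$ is regular, a finitely generated module $Q$ has $\pd Q\leq j$ exactly when $\Ext^i_R(Q,R)=0$ for all $i>j$.
\end{proof}

The following standard lemma is proved by breaking a resolution into short exact sequences (cf.\ \cite[Appendix B]{Laz}).

\begin{lemma}\label{l:chase}
Let $0\to\sF_r\to\cdots\to\sF_0\to\sF\to0$ be an exact sequence of sheaves.
\begin{itemize}
\item[(1)] If $H^{i+p}(\sF_p)=0$ for all $p\geq0$, then $H^i(\sF)=0$.
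\item[(2)] If $H^p(\sF_p)=0$ for all $p\geq1$, then $H^0(\sF_0)\to H^0(\sF)$ is surjective.
\end{itemize}
\end{lemma}

Recall that $I$ satisfies $G_r$ if $I_{\mf p}$ is generated by at most $\hgt\mf p$ elements for all primes $\mf p\supseteq I$ with $\hgt\mf p<r$.

\begin{proposition}\label{p:G}
If $I$ satisfies $(P_s)$, then it satisfies $G_{s+2}$.
\end{proposition}

\begin{proof}
Localize at a prime $\mf p\supseteq I$ of height at most $s+1$. The residue field is infinite, so $I_{\mf p}$ has a reduction $(g_1,\dots,g_\ell)$ with $\ell\leq\hgt\mf p$. These elements generate $L$ over $\Spec R_{\mf p}$. Their Koszul complex is thus a resolution of $L$ with terms $\sF_p=\bigwedge^{p+1}k^\ell\otimes L^{-p}$, where $0\leq p\leq\ell-1\leq s$. By \eqref{eq:van} and Lemma \ref{l:chase}(2),
$$I_{\mf p}\subseteq H^0(\tA,L)_{\mf p}=(g_1,\dots,g_\ell)\subseteq I_{\mf p}.$$
Hence $I_{\mf p}$ is generated by $\ell$ elements.
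\end{proof}

We now recall what is needed about MJ-singularities; see \cite{Ish}, \cite{dFD} and \cite{EI}. Let $Y$ be a reduced equidimensional scheme. Take a resolution $Y'\to Y$ which factors through the Nash blowup and on which the Jacobian ideal of $Y$ defines a divisor $J$. Let $\widehat K$ be the divisor defined by the zeroth Fitting ideal of $\Omega_{Y'/Y}$. Then $Y$ is \emph{MJ-canonical} (resp.\ \emph{MJ-log canonical}) if $\ord_F(\widehat K-J)\geq0$ (resp.\ $\geq-1$) for every exceptional prime divisor $F$ on every such $Y'$.

We only use these notions through the following theorem. Its first two parts are consequences of the Inversion of Adjunction of \cite{Ish} and \cite{dFD} (see also \cite[Section 2]{Niu18}). The third is proved in \cite{dFD} and \cite{EIM}.

\begin{theorem}\label{thm:IA}
Let $Y\subset A$ be reduced of pure codimension $s$, with ideal $I_Y$.
\begin{itemize}
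\item[(1)] $Y$ is MJ-log canonical if and only if $(A,I_Y^s)$ is log canonical.
\item[(2)] $Y$ is MJ-canonical if $a(F;A,I_Y^s)\geq1$ for every prime divisor $F$ over $A$ whose center is a nowhere dense subset of $Y$.
\item[(3)] If $Y$ is MJ-canonical, then it has rational singularities.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:test}
Let $Y$ be as above and let $A''\to A$ be a log resolution with $I_Y\cdot\sO_{A''}=\sO_{A''}(-D)$. Suppose that $sD-K_{A''/A}\leq E$, where $E$ is a nonsingular divisor each of whose components dominates a component of $Y$. Then $Y$ is MJ-canonical.
\end{corollary}

\begin{proof}
We have $a(F;A,I_Y^s)\geq a(F;A'')-\ord_FE$. Since $E$ is nonsingular, this is at least $1$ unless $F$ is a component of $E$. Apply Theorem \ref{thm:IA}(2).
\end{proof}

\section{Generic residual intersections of affine schemes}

\noindent This section contains the proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. We use the construction of \cite{HU}, without imposing any condition on $I$ or on $s$.

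\begin{definition}\label{def:generic}
Fix generators $f_1,\dots,f_t$ of $I$ and an integer $s\geq1$. Let $U=(U_{ij})$ be an $s\times t$ matrix of variables, and put
$$M=\Spec k[U],\qquad P=R[U],\qquad A'=A\times M=\Spec P.$$
Let $\mf a\subset P$ be generated by $\alpha_i=\sum_jU_{ij}f_j$ for $1\leq i\leq s$. The \emph{generic $s$-residual intersection} of $X$ is the subscheme $Y=Y_s$ of $A'$ defined by $I_Y=(\mf a:IP)$.
\end{definition}

We regard $\alpha_1,\dots,\alpha_s$ as sections of the pullback of $L$ to $\tA\times M$, and we denote their zero scheme by $\tY$. Let $W$ be the vector space spanned by the $U_{ij}$. Because the $f_j$ generate $L$, the $\alpha_i$ define an exact sequence of vector bundles on $\tA$,
\begin{equation}\label{eq:bundle}
0\longrightarrow\sN=(L^{-1})^{\oplus s}\longrightarrow W\otimes\sO_{\tA}\longrightarrow\sE\longrightarrow0,
\end{equation}
and $\tY=\Spec_{\tA}\Sym\sE$. Thus $\tY$ is a vector bundle over $\tA$. In particular it is a nonsingular variety of codimension $s$ in $\tA\times M$, and it is not contained in $G\times M$. Over $A\setminus X$ the three schemes $\tY$, $V(\mf a)$ and $Y$ coincide.

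We first prove the sufficiency of $(P_s)$, in a form which also applies to general scalars.

\begin{proposition}\label{p:suff}
Assume $(P_s)$. Let $\mf b=(b_1,\dots,b_s)\subseteq I$, and let $Z\subset\tA$ be the zero scheme of the corresponding sections of $L$. Suppose that $Z$ is nonsingular of pure codimension $s$, or empty, and has no component contained in $G$. Then $(\mf b:I)$ is the ideal of the reduced scheme $\mu(Z)$, and this scheme has rational singularities.
\end{proposition}

\begin{proof}
The Koszul complex resolves the ideal sheaf $I_Z$, with terms $\bigwedge^{p+1}k^s\otimes L^{-p-1}$ for $0\leq p\leq s-1$. By \eqref{eq:van} and Lemma \ref{l:chase}(1), we have $H^i(\tA,I_Z)=0$ for $i\geq1$. Also $H^0(\sO_{\tA})=R$ and $H^i(\sO_{\tA})=0$ for $i\geq1$. Hence $R\to H^0(\sO_Z)$ is surjective and $H^i(\sO_Z)=0$ for $i\geq1$. As $Z\to\mu(Z)$ is a resolution, $\mu(Z)$ has rational singularities.

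The ideal of $\mu(Z)$ is $\mf c=H^0(\tA,I_Z)$. An element of $(\mf b:I)$ vanishes on $Z\setminus G$, which is dense in $Z$. So $(\mf b:I)\subseteq\mf c$. For the other inclusion, twist the Koszul complex by $L$. Its terms become $\bigwedge^{p+1}k^s\otimes L^{-p}$, and Lemma \ref{l:chase}(2) gives $H^0(\tA,I_Z\otimes L)=\mf b$. Therefore $I\mf c\subseteq\mf b$.
\end{proof}

\begin{theorem}\label{thm:main}
The scheme $Y_s$ has rational singularities if and only if $I$ satisfies $(P_s)$. In this case $Y_s$ is a variety of codimension $s$ in $A'$.
\end{theorem}

\begin{proof}
Assume $(P_s)$. Condition \eqref{eq:van} is preserved by the flat base change $A'\to A$. So Proposition \ref{p:suff} applies on $A'$ to $\mf b=\mf a$ and $Z=\tY$. It shows that $Y$ is the image of $\tY$, hence a variety of codimension $s$, and that it has rational singularities.

Conversely, assume that $Y$ has rational singularities. The ideal $I_Y$ is homogeneous in the variables $U_{ij}$, and its part of degree zero vanishes because $I\neq0$. Thus $P/I_Y$ is a graded ring whose part of degree zero is the domain $R$. It follows that $Y$ is connected. Being normal, it is a variety. It agrees with $\tY$ over $A\setminus X$, so $\tY\to Y$ is a resolution. Since
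$$H^i(\tY,\sO_{\tY})=\bigoplus_{m\geq0}H^i(\tA,\Sym^m\sE),$$
our assumption means that
\begin{itemize}
\item[(a)] $H^i(\tA,\Sym^m\sE)=0$ for all $i\geq1$ and $m\geq0$;
\item[(b)] $\Sym^mW\otimes R\to H^0(\tA,\Sym^m\sE)$ is surjective for all $m\geq0$.
\end{itemize}

Fix $1\leq j\leq s$. The sequence \eqref{eq:bundle} gives the exact sequence of Koszul type
$$0\to\textstyle\bigwedge^j\sN\to\bigwedge^jW\otimes\sO_{\tA}\to\bigwedge^{j-1}W\otimes\sE\to\cdots\to W\otimes\Sym^{j-1}\sE\to\Sym^j\sE\to0.$$
By (a), this is a resolution of $\bigwedge^j\sN$ by acyclic sheaves placed in degrees $0,\dots,j$. Hence $H^i(\bigwedge^j\sN)=0$ for $i>j$, and $H^j(\bigwedge^j\sN)$ is the cokernel of the multiplication map
$$W\otimes H^0(\tA,\Sym^{j-1}\sE)\longrightarrow H^0(\tA,\Sym^j\sE).$$
This cokernel vanishes by (b). Finally, $\bigwedge^j\sN$ is a direct sum of $\binom sj\geq1$ copies of $L^{-j}$. This proves \eqref{eq:van}, and $(P_s)$ follows from Proposition \ref{p:dual}.
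\end{proof}

\begin{remark}\label{rmk:main}
(1) The second half of the proof only uses that the image of $\tY$ has rational singularities. So the theorem is also true if $Y_s$ is replaced by the closure of $V(\mf a)\setminus(X\times M)$.

(2) A nonzero module supported on $X$ has projective dimension at least the codimension $c$ of $X$. Hence $(P_{c-1})$ is equivalent to $\lct(A,X)>c-1$. If this holds and $X$ is reduced and equidimensional, then $\sI(I^c)=I$ by \cite[Ein's Lemma]{Niu14}. For such $X$ and $s=c$, we recover the criterion of \cite{Niu14}: the generic link has rational singularities if and only if $X$ is Cohen-Macaulay and $\lct(A,X)>c-1$.
\end{remark}

Let $\mf p$ be a prime of $R$ and let $\mf b\subsetneq I_{\mf p}$ be generated by $s$ elements. The ideal $J=(\mf b:I_{\mf p})$ is a \emph{geometric $s$-residual intersection} if $\hgt J\geq s$ and $\hgt(J+I_{\mf p})\geq s+1$. The specialization argument of Huneke and Ulrich \cite{HU} now completes the proof of Theorem \ref{thm:A}.

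\begin{corollary}\label{cor:AN}
Assume that $Y_s$ has rational singularities. Then so does $Y_r$ for $1\leq r\leq s$, and $I$ satisfies $G_{s+2}$. Moreover, $R_{\mf p}/J$ is Cohen-Macaulay for every geometric $s$-residual intersection $J$.
\end{corollary}

\begin{proof}
The first sentence follows from Theorem \ref{thm:main} and Proposition \ref{p:G}. For the last, write the generators of $\mf b$ as $\sum_ju_{ij}f_j$ with $u_{ij}\in R_{\mf p}$. Let $J_0\subseteq J$ be the image of $I_Y$ under the map $R_{\mf p}[U]\to R_{\mf p}$ sending $U$ to $u$. The module $IP/\mf a$ has support $Y$ and specializes to $I_{\mf p}/\mf b$. Hence $J_0$ and $J$ have the same radical.

The local ring of $Y$ at $(\mf p,U-u)$ is Cohen-Macaulay of dimension $\hgt\mf p+st-s$. Its quotient by the $st$ entries of $U-u$ is $R_{\mf p}/J_0$, which has dimension at most $\hgt\mf p-s$. So these entries form a regular sequence, and $R_{\mf p}/J_0$ is Cohen-Macaulay of codimension $s$. As $J$ is geometric, no associated prime of $J_0$ contains $I$. At each of these primes both $J_0$ and $J$ localize to $\mf b$. Therefore $J=J_0$.
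\end{proof}

Next we consider all $s$ at once. A sequence $b_1,\dots,b_r$ is a \emph{$d$-sequence} if
$$((b_1,\dots,b_i):b_{i+1}b_l)=((b_1,\dots,b_i):b_l)\qquad\text{for } 0\leq i<l\leq r.$$
We use the following theorem of Trung \cite{Tru}. An ideal of a Noetherian local ring with infinite residue field is generated by a $d$-sequence if and only if its Rees algebra $\cR$ has regularity zero, that is, $H^i_{\cR_+}(\cR)_m=0$ whenever $i+m>0$.

\begin{theorem}\label{thm:all}
The following are equivalent.
\begin{itemize}
\item[(1)] $Y_s$ has rational singularities for all $s\geq1$.
\item[(2)] $Y_s$ has rational singularities for some $s\geq n-1$.
\item[(3)] $\Ext_R^{j+1}(R/\sI(I^j),R)=0$ for all $j\geq1$.
\item[(4)] $\Bl_XA$ has rational singularities, and $I_{\mf p}$ is generated by a $d$-sequence for every prime $\mf p\supseteq I$.
\end{itemize}
If they hold, then the Rees algebra of $I$ has rational singularities.
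\end{theorem}

\begin{proof}
Clearly (1) implies (2). Theorem \ref{thm:main} shows that (2) implies (3), since $\Ext^{j+1}_R(-,R)=0$ for $j\geq n$.

Assume (3). We claim that for all $e\geq0$,
\begin{equation}\label{eq:reg}
H^i(\tA,L^{e-i})=0\ \text{ for all } i\geq1,\qquad\text{and}\qquad H^0(\tA,L^e)=I^e.
\end{equation}
This is Mumford's argument for regularity. The case $e=0$ follows from Proposition \ref{p:dual}. The Koszul complex of $f_1,\dots,f_t$ resolves $L^m$ with terms $\bigwedge^{p+1}k^t\otimes L^{m-1-p}$. Suppose \eqref{eq:reg} holds for $e$. Lemma \ref{l:chase}(1) with $m=e+1-i$ gives the vanishing for $e+1$, and Lemma \ref{l:chase}(2) with $m=e+1$ gives $H^0(L^{e+1})=I\cdot H^0(L^e)$. This proves \eqref{eq:reg}. In particular \eqref{eq:van} holds for all $s$, so (1) follows.

Let $\cR=\bigoplus_{m\geq0} I^m$ and $B=\Proj\cR$. The line bundle $\Spec_{\tA}\bigoplus_{m\geq0}L^m$ is a resolution of $\Spec\cR$. Thus \eqref{eq:reg} shows that $\cR$ has rational singularities. Let $\nu:\tA\to B$ be the natural morphism, so that $L=\nu^*\sO_B(1)$. For $m\gg0$ we have
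$$H^i(\tA,L^m)=H^0(B,R^i\nu_*\sO_{\tA}\otimes\sO_B(m)).$$
So \eqref{eq:reg} gives $\mathbf R\nu_*\sO_{\tA}=\sO_B$, and $B$ has rational singularities.

Whenever $B$ has rational singularities, the projection formula gives
$$H^{i+1}_{\cR_+}(\cR)_m\cong H^i(B,\sO_B(m))\cong H^i(\tA,L^m)\qquad\text{for } i\geq1.$$
Moreover $H^0_{\cR_+}(\cR)=0$, and $H^1_{\cR_+}(\cR)_m=H^0(\tA,L^m)/I^m$ for $m\geq0$. In this situation \eqref{eq:reg} says exactly that $\cR$ has regularity zero. By Trung's theorem, (3) implies (4). For the same reason (4) implies \eqref{eq:reg}, whose case $e=0$ is (3).
\end{proof}

We say that $X$ is \emph{strongly Cohen-Macaulay} if, locally, all nonzero Koszul homology modules of generators of $I$ are Cohen-Macaulay. Licci ideals have this property \cite{Hun82}. We need the following result of Huneke and Ulrich; see \cite{Hun83}, \cite{HU} and, for this formulation, \cite[Theorem 2.9 and Remark 2.10]{Ulr}.

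\begin{proposition}\label{p:ulrich}
Let $S$ be a Gorenstein local ring and let $H$ be a strongly Cohen-Macaulay ideal of height $c$ satisfying $G_s$, where $s\geq c$. Let $J$ be a geometric $s$-residual intersection of $H$. Then $S/J$ is Cohen-Macaulay of codimension $s$, and its canonical module is isomorphic to $H^{s-c+1}\cdot(S/J)$.
\end{proposition}

The condition $G_s$ is not assumed in the next theorem. It is supplied inductively by Proposition \ref{p:G}.

\begin{theorem}\label{thm:scm}
Let $X$ be strongly Cohen-Macaulay of pure codimension $c$. The following are equivalent.
\begin{itemize}
\item[(1)] $Y_s$ has rational singularities for all $s\geq1$.
\item[(2)] $Y_s$ has rational singularities for some $s\geq c$.
\item[(3)] $\lct(A,X)>c-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Remark \ref{rmk:main}(2). Assume (3). If $c=1$, then $\sI(I^j)=I^j$ is locally principal and $(P_s)$ holds for all $s$. So let $c\geq2$. Condition $(P_{c-1})$ holds. By induction, it suffices to prove that $Y=Y_s$ has rational singularities when $s\geq c$ and $(P_{s-1})$ holds. Then $I$ satisfies $G_{s+1}$ by Proposition \ref{p:G}.

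\begin{claim}\label{clm:geo}
The intersection $Y\cap(X\times M)$ has codimension at least $s+1$ in $A'$.
\end{claim}

\noindent\textit{Proof of Claim \ref{clm:geo}.} Let $\mf p\in X$ and let $m$ be the minimal number of generators of $I_{\mf p}$. Recall that $Y$ is the support of $IP/\mf a$. By Nakayama's lemma, its fiber over $\mf p$ is the locus where a generic $s\times m$ matrix has rank less than $m$. This locus has codimension $\max\{0,s-m+1\}$. By $G_{s+1}$, either $\hgt\mf p\geq s+1$ or $\hgt\mf p\geq m$. In both cases $\hgt\mf p+\max\{0,s-m+1\}\geq s+1$, which proves the claim.
\medskip

Thus $I_Y$ is locally a geometric $s$-residual intersection of $IP$. The ideal $IP$ is again strongly Cohen-Macaulay and satisfies $G_{s+1}$. By Proposition \ref{p:ulrich}, $Y$ is Cohen-Macaulay of codimension $s$. It has no component in $X\times M$, so it is a variety and $\pi:\tY\to Y$ is a resolution.

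The locus where $Y$ does not have rational singularities is closed, lies over $X$, and is stable under scaling $U$. It is therefore enough to check Kempf's criterion at the points $y=(x,0)$ with $x\in X$ closed. Shrinking $A$, we may assume that $\omega_A$ is trivial. Adjunction gives $\omega_{\tY}\cong\sO_{\tY}(K-sG)$. By (3) we have $K-sG\geq-(s-c+1)G$. Hence there are inclusions
$$I^{s-c+1}\cdot\sO_Y\hookrightarrow\pi_*\omega_{\tY}\hookrightarrow\omega_Y,$$
and both are isomorphisms outside $X\times M$. By Proposition \ref{p:ulrich}, the first module is isomorphic to $\omega_Y$ at $y$. The composite is then an endomorphism of $\omega_{Y,y}$. As $Y$ is Cohen-Macaulay, it is multiplication by some $h\in\sO_{Y,y}$. The zero set of $h$ lies in $X\times M$.

Now $Y$ contains $A\times\{0\}$. The restriction of $h$ to it is an element of $\sO_{A,x}$ whose zero set lies in $X$. Since $c\geq2$, this element is a unit by Krull's principal ideal theorem. So $h$ is a unit and the trace map is an isomorphism at $y$, as required.
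\end{proof}

Combining Theorems \ref{thm:all} and \ref{thm:scm} with Proposition \ref{p:G}, we obtain a statement in which residual intersections do not appear.

\begin{corollary}
Let $I$ be strongly Cohen-Macaulay of pure height $c$, with $\lct(A,X)>c-1$. Then $I$ satisfies $G_r$ for all $r$, it is locally generated by a $d$-sequence, and its Rees algebra has rational singularities.
\end{corollary}

\section{Local complete intersections}

\noindent When $X$ is a local complete intersection the equations of $Y_s$ are known, and this allows us to compute log discrepancies. Suppose that $f_1,\dots,f_c$ is a regular sequence and that $s\geq c=t$. By \cite[Theorem 3.3 and Example 3.4]{HU}, the scheme $Y_s$ is Cohen-Macaulay of codimension $s$ and
$$I_Y=\mf a+I_c(U),$$
where $I_c(U)$ is the ideal of $c\times c$ minors. We also use that the ideal of maximal minors of a generic $p\times q$ matrix, $p\geq q\geq1$, has log canonical threshold $p-q+1$ (\cite{Joh}, \cite{Doc}).

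\begin{theorem}\label{thm:lci}
Let $X$ be a local complete intersection of pure codimension $c$, not necessarily reduced, and let $s\geq c$. Then $Y=Y_s$ is a variety of codimension $s$, and the following hold.
\begin{itemize}
\item[(1)] $\lct(A',Y)=\min\{s,\ \lct(A,X)+s-c+1\}$.
\item[(2)] $Y$ is MJ-log canonical if and only if $\lct(A,X)\geq c-1$.
\item[(3)] $Y$ is MJ-canonical if and only if $\lct(A,X)>c-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\theta=\lct(A,X)$ and $d=s-c+1$. Let $T\to\tA\times M$ be the blowup of $\tY$, with exceptional divisor $E$. Then
$$K_{T/A'}=K+(s-1)E,\qquad a(E;A',I_Y^\lambda)=s-\lambda,$$
where we omit pullbacks from the notation. Over $A\setminus X$, the scheme $Y$ is nonsingular and $I_Y\cdot\sO_T=\sO_T(-E)$. So it suffices to work near a point of $X$.

There, $c$ of the $f_j$ generate $I$, say $f_1,\dots,f_c$. Express the other $f_j$ in terms of these and make the corresponding $R$-linear change of the variables $U_{ij}$. After dropping an affine space factor, we may assume $t=c$. The ideal $IP+I_c(U)$ has height $c+d=s+1$. So the Cohen-Macaulay scheme $Y$ has no component in $X\times M$, and it is a variety.

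\begin{claim}\label{clm:chart}
The variety $T$ is covered by open sets $V\times\nA^{sc}$, with $V\subseteq\tA$ open, which have the following property. The coordinates of $\nA^{sc}$ include an equation $e$ of $E$ and the entries of an $(s-1)\times(c-1)$ matrix $U'$, and
$$I_Y\cdot\sO_T=e\cdot\big((g)+\mf d\big),\qquad\mf d=I_{c-1}(U').$$
Here $g$ is an equation of $G$ on $V$, and $\mf d$ is the unit ideal if $c=1$.
\end{claim}

\noindent\textit{Proof of Claim \ref{clm:chart}.} On a small open set $V$, the column $(f_1,\dots,f_c)^T$ is $g$ times the first column of an invertible matrix $\Theta$. Replacing $U$ by $U\Theta$ is a change of coordinates on $V\times M$ which preserves $I_c(U)$. After this change $\alpha_i=gU_{i1}$, and $\tY$ is defined by the first column of $U$. By symmetry we consider the chart of the blowup on which $U_{11}=e$ and $U_{i1}=ev_i$ for $i\geq2$. Subtracting $v_i$ times the first row from the $i$-th row turns $U$ into
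$$\begin{pmatrix}e&w\\0&U'\end{pmatrix}.$$
The functions $e$, $v_i$ and the entries of $w$ and $U'$ are coordinates on the chart over $V$. The ideal $\mf a$ becomes $(eg)$, and $I_c(U)$ becomes $e\cdot I_{c-1}(U')$. This proves the claim.
\medskip

Let $F$ be a prime divisor over $A'$ whose center on $T$ meets such a chart. Put $m=\min\{\ord_Fg,\ord_F\mf d\}$. By the claim,
\begin{equation}\label{eq:ld}
a(F;A',I_Y^\lambda)=a(F;T)+\ord_FK+(s-1-\lambda)\ord_Fe-\lambda m.
\end{equation}
The divisor $\theta G-K$ has simple normal crossing support and coefficients at most $1$. The pairs defined by $(e)$ and by $\mf d^d$ are log canonical. These three objects live on different factors of the chart. A product of log resolutions therefore shows that
$$a(F;T)+\ord_FK\ \geq\ \ord_Fe+\theta\ord_Fg+d\ord_F\mf d.$$
Substituting in \eqref{eq:ld}, we obtain
\begin{equation}\label{eq:lower}
a(F;A',I_Y^\lambda)\ \geq\ (s-\lambda)\ord_Fe+(\theta+d-\lambda)m.
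\end{equation}
Hence $\lct(A',Y)\geq\min\{s,\theta+d\}$. The divisor $E$ shows that $\lct(A',Y)\leq s$. This proves (1) for $c=1$.

Let $c\geq2$. Choose a component $D$ of $G$ such that $\theta=b/q$, where $q=\ord_DG$ and $b=1+\ord_DK$. Let $y$ be a local equation of $D$. The ideal $\mf d$ is prime of height $d$, so near a general point of its zero set it is generated by local coordinates $z_1,\dots,z_d$. Let $F$ be the exceptional divisor of the weighted blowup of $(y,z_1,\dots,z_d)$ with weights $(1,q,\dots,q)$. Then $a(F;T)=1+qd$, $\ord_FK=b-1$, $\ord_Fe=0$ and $m=q$. By \eqref{eq:ld},
$$a(F;A',I_Y^\lambda)=q(\theta+d-\lambda).$$
Thus $\lct(A',Y)\leq\theta+d$, which completes the proof of (1). Statement (2) follows from (1) and Theorem \ref{thm:IA}(1).

For (3), assume $\theta>c-1$, that is, $\theta+d>s$. Let $F\neq E$. If $m>0$, then $a(F;A',I_Y^s)>0$ by \eqref{eq:lower}. If $m=0$, then \eqref{eq:ld} gives $a(F;A',I_Y^s)\geq a(F;T)-\ord_FE>0$, because $E$ is nonsingular. These log discrepancies are integers, so
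\begin{equation}\label{eq:plt}
a(F;A',I_Y^s)\geq1\qquad\text{for all } F\neq E.
\end{equation}
The center of $E$ is $Y$. Hence $Y$ is MJ-canonical by Theorem \ref{thm:IA}(2). Conversely, if $Y$ is MJ-canonical, then it has rational singularities, and $\theta>c-1$ by Theorem \ref{thm:main} and Remark \ref{rmk:main}(2).
\end{proof}

\begin{remark}
For $s=c$, part (1) reads $\lct(A',Y)=\min\{c,\lct(A,X)+1\}$. So a generic link of a complete intersection has the same threshold as $X$ exactly when $\lct(A,X)=c$. This answers \cite[Question 4.5(b)]{KMN} for all complete intersections. A class for which equality holds was found by Pandey \cite{Pan}, who also treated its generic residual intersections.
\end{remark}

\section{Variants and examples}

\noindent In geometric applications the variables $U_{ij}$ are replaced by general scalars. We now transfer our results to this setting.

\begin{definition}\label{def:general}
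Let $u=(u_{ij})$ be a general closed point of $M$, and let $\mf b\subset R$ be generated by $b_i=\sum_ju_{ij}f_j$ for $1\leq i\leq s$. A \emph{general $s$-residual intersection} of $X$ is the subscheme $Y_u$ of $A$ defined by $(\mf b:I)$. It may be reducible or empty.
\end{definition}

The scheme $Y_u$ is the fiber of $Y_s\to M$ over $u$. Indeed, multiplication by $(f_1,\dots,f_t)$ embeds $P/I_Y$ into $(P/\mf a)^{\oplus t}$. The cokernel is flat over a dense open subset of $M$, so this map stays injective on a general fiber.

\begin{corollary}\label{cor:general}
If $I$ satisfies $(P_s)$, then $Y_u$ is the closure of $V(\mf b)\setminus X$. It is either empty or of pure codimension $s$ with rational singularities.
\end{corollary}

\begin{proof}
The $f_j$ generate $L$. By Bertini's theorem, general $b_1,\dots,b_s$ satisfy the hypotheses of Proposition \ref{p:suff}.
\end{proof}

The same proof works for a subscheme of $\nP^N$ whose ideal sheaf $I$ satisfies $(P_s)$ locally. One takes general forms $b_i\in H^0(I(d_i))$, where each $I(d_i)$ is globally generated, and applies Proposition \ref{p:suff} on the standard affine charts.

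\begin{corollary}\label{cor:genMJ}
Let $X$ be a local complete intersection of pure codimension $c$, let $s\geq c$, and suppose $Y_u\neq\emptyset$. If $\lct(A,X)\geq c-1$, then $Y_u$ is MJ-log canonical. If $\lct(A,X)>c-1$, then $Y_u$ is MJ-canonical. The latter applies whenever $X$ is MJ-log canonical.
\end{corollary}

\begin{proof}
As a general fiber of the variety $Y=Y_s$, the scheme $Y_u$ is reduced of pure codimension $s$. Take a log resolution $A''\to A'$ of $I_Y$ on which the divisor $E$ from the proof of Theorem \ref{thm:lci} appears. Write $I_Y\cdot\sO_{A''}=\sO_{A''}(-D)$. By generic smoothness, $A''_u\to A$ is a log resolution of the ideal of $Y_u$. Its divisors are the restrictions of $D$ and of $K_{A''/A'}$.

If $\lct(A,X)\geq c-1$, then $sD-K_{A''/A'}$ has coefficients at most $1$. So does its restriction, and Theorem \ref{thm:IA}(1) applies. If $\lct(A,X)>c-1$, then $sD-K_{A''/A'}\leq E$ by \eqref{eq:plt}. The morphism $E\to Y$ is smooth on a dense open subset of $E$, and this subset is dense in the general fiber $E_u$. So each component of $E_u$ dominates a component of $Y_u$, and Corollary \ref{cor:test} applies. Finally, if $X$ is MJ-log canonical, then $\lct(A,X)=c$ by Theorem \ref{thm:IA}(1).
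\end{proof}

The following two examples show that the corollary does not extend to arbitrary MJ-canonical varieties, even for $s=c+1$. The first uses a classical determinantal variety.

\begin{example}
Let $X\subset\nA^8$ be the variety of $2\times4$ matrices of rank at most one, so that $c=3$. Blow up the origin and then the strict transform of $X$. The first exceptional divisor has log discrepancy $8-3\cdot2=2$ with respect to $I^3$. So $X$ is MJ-canonical by Corollary \ref{cor:test}.

Four general linear combinations of the minors cut out two points of the Grassmannian $G(2,4)$. These correspond to complementary planes $\Lambda_1,\Lambda_2\subset k^4$. The closure of $V(\mf b)\setminus X$ consists of the matrices whose rows both lie in $\Lambda_1$ or both lie in $\Lambda_2$. It is a union of two linear spaces meeting at the origin, so it is not normal. By Corollary \ref{cor:general}, condition $(P_4)$ fails and $Y_4$ does not have rational singularities. Here $\Bl_X\nA^8$ is a vector bundle over $G(2,4)$. Thus the condition on $d$-sequences cannot be dropped from Theorem \ref{thm:B}.
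\end{example}

In the second example all the $Y_s$ have rational singularities, and MJ-singularities are nevertheless lost.

\begin{example}\label{ex:counter}
Let $\varphi$ be a general $8\times9$ matrix of linear forms on $A=\nA^{17}$, and let $I$ be its ideal of maximal minors. Then $X$ is a Cohen-Macaulay variety of codimension two, and $\varphi$ is a presentation matrix of $I$ by the Hilbert-Burch theorem.

\emph{The variety $X$ is MJ-canonical.} In the projective space of $8\times9$ matrices, blow up the strict transforms of the rank loci in order of increasing rank. This gives a log resolution of the ideal of maximal minors \cite{Joh}. The divisor $E_r$ over the locus of rank $8-r$ has log discrepancy $r(r+1)$, and the ideal has order $r$ along it. By Bertini's theorem, this resolution restricts to a log resolution over the general linear subspace $\nP^{16}$ defined by $\varphi$.

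The total space of the pullback of $\sO_{\nP^{16}}(-1)$ to the restricted resolution is a log resolution of $(A,I)$. Its exceptional divisors are the zero section $E_0$ and the preimages of the $E_r$. We have
$$a(E_0;A,I^2)=17-2\cdot8=1,\qquad a(E_r;A,I^2)=r(r-1)\quad(r\geq1).$$
So Corollary \ref{cor:test} applies with $E=E_1$.

\emph{The ideal $I$ satisfies $(P_s)$ for all $s$.} The scheme $B=\Proj\Sym I\subset A\times\nP^8$ is defined by the eight equations $\varphi(x)z=0$, where $z\in\nP^8$. Write these as $\psi(z)x=0$, with $\psi$ a general $8\times17$ matrix of linear forms on $\nP^8$. Matrices of this size drop rank in codimension $10$, so $\psi$ has rank $8$ everywhere. Hence $B$ is a vector bundle over $\nP^8$. In particular it is a nonsingular variety, and so it equals $\Bl_XA$.

Resolve $\sO_B$ by the Koszul complex of the eight equations. Since $H^p(\nP^8,\sO(-p))=0$ for all $p\geq1$, Lemma \ref{l:chase}(1) gives
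$$H^j(\tA,L^{-j})=H^j(B,\sO_B(-j))=0\qquad\text{for all } j\geq1.$$
Our assertion follows from Proposition \ref{p:dual} and Theorems \ref{thm:main} and \ref{thm:all}.

\emph{A general $3$-residual intersection $Y_u$ is not MJ-log canonical.} Let $\mf m$ be the ideal of the origin. For any choice of generators of $I$, the general elements $b_1,b_2,b_3$ are part of a minimal generating set of $I_{\mf m}$. So $(I/\mf b)_{\mf m}$ has six generators and eight relations, with all coefficients in $\mf m$. Its support is the germ of $Y_u$, which has codimension $3=8-6+1$ by Corollary \ref{cor:general}.

When the maximal minors of a presentation matrix have this expected grade, they generate the annihilator of the module \cite{BE}. Thus the ideal $I_{Y_u}$ is contained in $\mf m^6$, and
$$a(E_0;A,I_{Y_u}^3)\leq17-3\cdot6<0.$$
By Theorem \ref{thm:IA}(1), $Y_u$ is not MJ-log canonical. This completes the proof of Theorem \ref{thm:D}.
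\end{example}

Our arguments rely on resolution of singularities and on local vanishing, so they leave the following question open.

\begin{question}
In positive characteristic, is $Y_s$ $F$-rational if and only if the test ideals satisfy $\pd_RR/\tau(I^j)\leq j$ for $1\leq j\leq s$?
\end{question}

\end{document}
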